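\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[margin=0.96in]{geometry}

\def\sign{\operatorname{sgn}}
\def\Var{\operatorname{Var}}
\def\Re{\operatorname{Re}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\vf}{\varphi}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\Ez}{\mathbf{E}}
\newcommand{\HH}{\{-1,1\}^n}
\newcommand{\Curl}{\mathit{Curl}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Poincar\'e inequality on biased Hamming cube]{Sharp constant in end-point Poincar\'e inequality on biased Hamming cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sharp constant in the $L^1$-Poincar\'e inequality on the uniform Hamming cube is now known to be the Gaussian constant $\sqrt{\pi/2}$. We prove that it remains exactly $\sqrt{\pi/2}$ for all product measures whose biases are bounded by a certain absolute constant. The same holds for a family of unsymmetric gradients, which strengthens the inequality on the uniform cube as well. Some bound on the bias is necessary. For every nonzero bias the constant of the usual dual problem is strictly larger than $\sqrt{\pi/2}$. We get below it by adding to the semigroup vector field divergence-free fields that depend nonlinearly on the test function.
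\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

Let $C_1$ be the best constant, independent of $n$, in the inequality
\begin{equation}
\label{P1}
\bE|f-\bE f|\le C_1\,\bE|\nabla f|,\qquad f:\HH\to\bR .
\end{equation}
In Gauss space the best constant is $C_G:=\sqrt{\pi/2}$, see \cite{Pi}. For the uniform measure on the cube, Ben Efraim and Lust-Piquard \cite{BELP} obtained $C_1\le\pi/2$. Ivanisvili, Li, van Handel and Volberg \cite{ILHV} proved $C_1<\pi/2$, and the gap was quantified in \cite{IS}. Recently Han and Wang \cite{HW} proved $C_1=C_G$. According to \cite{VV}, this was also obtained by Tomar.

The papers \cite{ILHV, IS, HW} estimate a formally larger constant $C_{dual}$, recalled in Section \ref{dual}. It ignores the freedom to add a vector field from the space $\Curl$ of divergence-free fields. The possibility that $C_1<C_{dual}$ was raised in \cite{ILHV}, and \cite{HW} rules it out for the uniform measure. In this note we find $C_1$ for an interval of biased measures, where the space $\Curl$ does matter.

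Let $\mu$ be a product measure on $\HH$ with $\mu(x_i=1)=p_i$. We write $\bE$ for the integral against $\mu$, and $\bE_i$, $\Var_i$ for the mean and variance in $x_i$ alone. Put
$$
m_i=2p_i-1,\qquad \sigma_i=\sqrt{1-m_i^2},\qquad \chi_i=\frac{x_i-m_i}{\sigma_i},\qquad D_i=\sigma_i\pd_i,
$$
where $\pd_if=\frac12(f|_{x_i=1}-f|_{x_i=-1})$. The gradient is $\nabla=(D_1,\dots,D_n)$, so that $|\nabla f|^2=\sum_i\Var_if$. For $p_i=1/2$ this is the usual gradient. When all $p_i$ equal $p$, we denote the two constants by $C_1(p)$ and $C_{dual}(p)$.

\begin{theorem}
\label{main}
There is an absolute constant $\delta>0$ such that for every $n$, every product measure with $\max_i|m_i|\le\delta$, and every $f:\HH\to\bR$,
$$
\bE|f-\bE f|\le\sqrt{\frac\pi2}\;\bE\Big(\sum_{i=1}^n\Var_if\Big)^{1/2}.
$$
The constant is sharp for each such bias: $C_1(p)=\sqrt{\pi/2}$ whenever $|2p-1|\le\delta$.
\end{theorem}

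This does not follow from the uniform case by continuity, since there is no room in the constant. The next statement shows that it cannot be obtained by estimating $C_{dual}$, and that it does not extend to all $p$.

\begin{proposition}
\label{limits}
\textup{(a)} $C_{dual}(p)>\sqrt{\pi/2}$ for every $p\ne1/2$. In particular, $C_1(p)<C_{dual}(p)$ when $0<|2p-1|\le\delta$.

\textup{(b)} $C_1(p)>1.26>\sqrt{\pi/2}$ for $0<p\le10^{-4}$.
\end{proposition}

We prove more than Theorem \ref{main}. Call a family $\psi=(\psi_1,\dots,\psi_n)$ \emph{admissible} if
$$
\psi_i(y)=\gamma_i^+y_+^2+\gamma_i^-y_-^2,\qquad |\gamma_i^\pm|\le3\delta,
$$
and put
$$
|\nabla f|_\psi^2=|\nabla f|^2+\sum_i\chi_i\,\psi_i(D_if).
$$
The added term has mean zero. It moves a part of the energy of each edge from one endpoint to the other.

\begin{theorem}
\label{general}
There is an absolute constant $\delta>0$ such that, if $\max_i|m_i|\le\delta$ and $\psi$ is admissible, then
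$$
\bE|f-\bE f|\le\sqrt{\frac\pi2}\;\bE|\nabla f|_\psi\qquad\text{for all } f:\HH\to\bR .
$$
For any fixed infinite sequences $(m_i)$, $(\psi_i)$ of this kind, no smaller constant works for all $n$.
\end{theorem}

Theorem \ref{main} is the case $\psi=0$. Note that
$$
\chi_i^2=1+\beta_i\chi_i,\qquad \beta_i:=-2m_i/\sigma_i .
$$
So $\psi_i(y)=\beta_iy^2$ gives the squared gradient $\sum_i(f-\bE_if)^2$. The choice $\psi_i(y)=\frac12\beta_iy^2$ gives the Efron--Stein expression $\frac12\sum_i\bE'(f(x)-f(x^{(i)}))^2$, where $\bE'$ averages over a resampled $i$-th coordinate. On the uniform cube, $\psi_i(y)=\gamma y|y|$ gives
\begin{equation}
\label{onesided}
\bE|f-\bE f|\le\sqrt{\frac\pi2}\;\bE\sqrt{(1+\gamma)|\nabla^+f|^2+(1-\gamma)|\nabla^-f|^2},\qquad|\gamma|\le3\delta,
\end{equation}
where $\nabla^\pm f=((x_i\pd_if)_\pm)_i$ are the one-sided gradients of Talagrand \cite{T}. Averaging \eqref{onesided} over $\pm\gamma$ and using concavity of the square root, one recovers $C_1=C_G$.

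The proof starts from the integral operator of \cite{ILHV, IHV}. Biased versions of this operator were used by Eskenazis \cite{E} and Gordin \cite{G}, and \cite{E} also exploits the freedom to weight the two endpoints of an edge differently. From \cite{HW} we take one result, stated in \eqref{HW} below. It implies a drop of third order below the Gaussian constant. In Section \ref{drop} we show that this drop survives a small bias. The bias also creates a term of second order, which the drop cannot absorb. In Sections \ref{rigid} and \ref{curl} we cancel that term by fields from $\Curl$.

Throughout, $c$, $C$ and the constants in $O(\cdot)$ are positive and absolute. They do not depend on $\delta$, which is assumed small and is fixed at the very end.

\section{Dual problem}
\label{dual}

Every function splits as $f=\bE_if+\chi_iD_if$, where $\bE_if$ and $D_if$ do not depend on $x_i$. The adjoint of $D_i$ in $L^2(\mu)$ is
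\begin{equation}
\label{adj}
D_i^*f=\chi_i\bE_if=\chi_if-\chi_i^2D_if ,
\end{equation}
and these operators commute. For a vector field $h=(h_1,\dots,h_n)$ put $\nabla^*h=\sum_iD_i^*h_i$. As in \cite{ILHV}, let $\Curl=\{h:\nabla^*h=0\}$. We use two standard kinds of elements of $\Curl$:
\begin{equation}
\label{kinds}
h_i=\chi_ik_i\ \ \text{with $k_i$ independent of $x_i$};\qquad
h_i=\sum_jD_j^*M_{ij}\ \ \text{with } M_{ij}=-M_{ji}.
\end{equation}

Let $P_t=e^{-t\nabla^*\nabla}$. To a function $g$ with $|g|\le1$ we attach the field
$$
A=\int_0^\infty\nabla P_tg\,dt,\qquad \nabla^*A=g-\bE g .
$$
The constant $C_{dual}$ is the supremum of $|A(x)|$ over $n$, $g$ and $x$. If $g=\sign(f-\bE f)$, then
\begin{equation}
\label{pairing}
\bE|f-\bE f|=\bE\langle\nabla f,A+h\rangle\qquad\text{for every } h\in\Curl .
\end{equation}
For $v\in\bR^n$ write
$$
\tau_\psi(v)=\tau_\psi(x,v)=\sum_i\chi_i(x)\psi_i(v_i).
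$$
Taking $v=\nabla f/|\nabla f|$, we see from \eqref{pairing} that the inequality of Theorem \ref{general} follows from the next statement.

\begin{proposition}
\label{field}
Let $\delta$ be a sufficiently small absolute constant, $\max_i|m_i|\le\delta$, and let $\psi$ be admissible. For every $g$ with $|g|\le1$ there is $h\in\Curl$ such that
$$
\langle v,A(x)+h(x)\rangle\le C_G\sqrt{1+\tau_\psi(x,v)}
$$
for all $x\in\HH$ and all unit vectors $v$.
\end{proposition}

Until the end of Section \ref{curl}, the function $g$ is fixed and all estimates are made at an arbitrary point $x$ and for an arbitrary unit vector $v$. The vector fields that we construct do not depend on $v$.

\section{Integral operator}
\label{intO}

Put $\rho=e^{-t}=\cos\theta$. All integrals in $\theta$ are over $(0,\pi/2)$. Let $z$ be the random point obtained from $x$ by keeping each coordinate with probability $\rho$ and resampling it from $\mu$ otherwise, independently. We write $\Ez$ for the expectation in $z$ and in any auxiliary random variables, so $P_tg(x)=\Ez g(z)$. The variables
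\begin{equation}
\label{xi}
\xi_i=\frac{\chi_i(z)-\rho\chi_i(x)}{\sin\theta}
=-\frac{2x_i}{\sigma_i\sin\theta}\big(\mathbf 1_{z_i\ne x_i}-q_i\big),
\qquad q_i=\frac{(1-\rho)(1-m_ix_i)}2,
\end{equation}
are independent and centered, and
\begin{equation}
\label{moments}
w_i:=\Ez\xi_i^2=1+\frac{\rho}{1+\rho}\beta_i\chi_i(x)\in\Big[\frac12,2\Big],\qquad
|\xi_i|\le\frac C\theta,\qquad \Ez|\xi_i|\le C\theta .
\end{equation}
From $g=\bE_ig+\chi_iD_ig$ we get, for $i\ne j$,
$$
\Ez[g(z)\xi_i]=w_i\sin\theta\;P_tD_ig(x),\qquad
\Ez[g(z)\xi_i\xi_j]=w_iw_j\sin^2\theta\;P_tD_iD_jg(x).
$$
Since $D_iP_t=\rho P_tD_i$ and $\rho\,dt=\sin\theta\,d\theta$, it follows that
\begin{equation}
\label{kernel}
A_i=\int\frac{\Ez[g(z)\xi_i]}{w_i}\,d\theta,\qquad
D_jA_i=\int\cot\theta\,\frac{\Ez[g(z)\xi_i\xi_j]}{w_iw_j}\,d\theta\quad(i\ne j),\qquad D_iA_i=0 .
\end{equation}
Our first correction of $A$ is linear in $g$. Put
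$$
V_i=\int\Ez[g(z)\xi_i]\,d\theta
=A_i+\chi_i\beta_i\int\frac{\rho\sin\theta}{1+\rho}\,P_tD_ig\,d\theta .
$$
By \eqref{kinds}, $V-A\in\Curl$. Now let
$$
X=\sum_iv_i\xi_i,\qquad \tau_0=\sum_i\beta_i\chi_i(x)v_i^2,\qquad
S^2=\Ez X^2=1+\frac{\rho\,\tau_0}{1+\rho},\qquad \kappa=\sum_i|v_i|^3 .
$$
In the next section we prove the following Khintchine type estimate.

\begin{theorem}
\label{khin}
If $\delta$ is small enough, then $\displaystyle\int\Ez|X|\,d\theta\le\sqrt{\frac2\pi}\int S\,d\theta-c\kappa$.
\end{theorem}

To use it, define the \emph{defect} $\eta=\eta(x,v)$ by
$$
d(\theta)=\Ez\big[|X|-g(z)X\big]\ge0,\qquad \eta=\kappa+\int d(\theta)\,d\theta\le C .
$$
We have $\langle v,V\rangle=\int(\Ez|X|-d(\theta))\,d\theta$. Also $S\le1+\frac{\rho\tau_0}{2(1+\rho)}$ and $\int\frac{\rho}{1+\rho}\,d\theta=\frac\pi2-1$. So Theorem \ref{khin} gives
\begin{equation}
\label{first}
\langle v,V\rangle\le C_G(1+\la\tau_0)-c\eta,\qquad\la=\frac12-\frac1\pi .
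\end{equation}
The number $\tau_0$ can be of order $\delta$ while $\eta$ is arbitrarily small. This is the term that we shall have to cancel.

We need two more pieces of notation. Put
\begin{equation}
\label{r}
r_i=\min\Big(1,\frac{|v_i|}\theta\Big),\quad r^2=\sum_iv_i^2r_i^2;\qquad\text{then}\quad
|v_i|\le2r_i,\quad \sum_iv_i^2r_i\le r,\quad \int r^2\,d\theta\le2\kappa .
\end{equation}
Next, the set $J=\{i:|v_i|\le2\kappa\}$ satisfies $\sum_{i\in J}v_i^2\ge\frac12$ by Chebyshev's inequality. If $\kappa\le\frac1{10}$, each term of this sum is at most $\frac1{25}$, so there is a partition
\begin{equation}
\label{blocks}
J=J_1\cup J_2\cup J_3,\qquad \sum_{i\in J_k}v_i^2\ge\frac18,\quad k=1,2,3 .
\end{equation}

\section{The drop survives a small bias}
\label{drop}

Here we prove Theorem \ref{khin}. Keeping $x$ and $v$ fixed, replace every $m_i$ by $um_i$, $0\le u\le1$, and put
$$
\mathcal E_u(\theta)=\Ez|X|-\sqrt{2/\pi}\,S .
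$$
It is enough to prove
\begin{equation}
\label{two}
\int\mathcal E_0\,d\theta\le-c\kappa,\qquad\qquad
\int|\mathcal E_1-\mathcal E_0|\,d\theta\le C\delta^{1/4}\kappa .
\end{equation}

\subsection{No bias}
Let $B_i(q)$ be independent variables equal to $1$ with probability $q$ and to $0$ otherwise. Han and Wang proved that for every $v\in\bR^n$
\begin{equation}
\label{HW}
\mathfrak B(v):=\int_0^1\Ez\Big|\sum_iv_i(B_i(q)-q)\Big|\frac{dq}q
\le\int_0^\infty\Big(1-\prod_i(1+|v_i|s)e^{-|v_i|s}\Big)\frac{ds}{s^2}.
\end{equation}
This is their sign-alignment inequality together with their formula for nonnegative coefficients, see \cite[Sections 1.2, 4 and 5]{HW}.

For $u=0$, the substitution $q=(1-\cos\theta)/2$ and the symmetry $q\leftrightarrow1-q$ give $\int\Ez|X|\,d\theta=\mathfrak B((x_iv_i)_i)$. For $y\ge0$ we have
$$
\log(1+y)-y+\frac{y^2}2=\int_0^y\frac{s^2\,ds}{1+s}\ge\frac{y^3}{3(1+y)} .
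$$
So for a unit vector the product in \eqref{HW} is at least $e^{-s^2/2}\big(1+\frac{\kappa s^3}{3(1+s)}\big)$. As $\int_0^\infty(1-e^{-s^2/2})s^{-2}\,ds=C_G$, this proves the first inequality in \eqref{two}.

\subsection{Small angles}
Couple the indicators in \eqref{xi} for $u=0$ and $u=1$ monotonically, independently for different $i$. Their means differ by at most $C\delta\theta^2$. Hence the two versions of $\xi_i$, and therefore the two versions of $X$, are at distance at most $C\sqrt\delta$ in $L^2$. Thus
\begin{equation}
\label{small}
|\mathcal E_1(\theta)-\mathcal E_0(\theta)|\le C\sqrt\delta\qquad\text{for all }\theta .
\end{equation}

\subsection{Large angles}
Let $\theta\ge\delta^{-1/4}\kappa$. For small $\delta$ this forces $\kappa\le\frac1{10}$. Let $G$ be a standard Gaussian variable. Let $\vf_j(s)$ and $\Gamma_j(s)$ be the characteristic functions of $v_j\xi_j$ and $v_j\sqrt{w_j}\,G$, and put $\vf=\prod\vf_j$, $\Gamma=\prod\Gamma_j$. Then
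\begin{equation}
\label{fourier}
\mathcal E_u(\theta)=\frac2\pi\int_0^\infty\Re\big(\Gamma(s)-\vf(s)\big)\frac{ds}{s^2}.
\end{equation}
Choose $s_0=c\theta/\kappa$ so that $|s_0v_j\xi_j|\le1$ for all $j\in J$ and all $u$. Writing $|\vf_j(s)|^2=\Ez\cos(sv_j(\xi_j-\xi_j'))$ with an independent copy $\xi_j'$, we get
\begin{equation}
\label{decay}
\max\big(|\vf_j(s)|,\Gamma_j(s)\big)\le e^{-cv_j^2s^2},\qquad j\in J,\quad |s|\le s_0 .
\end{equation}

\emph{Frequencies $s\ge s_0$.} For $k=1,2$, the function $\Phi_k=\prod_{j\in J_k}|\vf_j|^2$ is a nonnegative characteristic function, and $|\vf|\le\Phi_1+\Phi_2$. The triangle $\Lambda(s)=(1-|s|/s_0)_+$ has nonnegative Fourier transform. Hence for every $y$
$$
\int_{\bR}\Phi_k(s)\Lambda(s-y)\,ds\le\int_{\bR}\Phi_k(s)\Lambda(s)\,ds\le C,
$$
by \eqref{blocks} and \eqref{decay}. So the integral of $|\vf|$ over any interval of length $s_0$ is at most $C$. The same is true for $\Gamma$. Summing over such intervals, we see that the range $s\ge s_0$ contributes at most $Cs_0^{-2}\le C\kappa^2/\theta^2$ to \eqref{fourier} in absolute value, for every $u$.

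\emph{Frequencies $s\le s_0$.} Here we differentiate in $u$, and denote this derivative by a dot. Let $\zeta_j=\vf_j-\Gamma_j$ and $R(y)=e^{\mathrm iy}-1-\mathrm iy+y^2/2$. Then
$$
\zeta_j=\Ez R(sv_j\xi_j)-\Ez R(sv_j\sqrt{w_j}\,G),
$$
$$
|R(y)|+|yR'(y)|\le Cy^2\min(1,|y|),\qquad |\Re R(y)|+|y\Re R'(y)|\le Cy^2\min(1,y^2).
$$
By \eqref{xi}, the two values of $\xi_j$, their probabilities, and $w_j$ all have logarithmic derivatives $O(\delta)$ in $u$. With $L=s^2(1+s^2)$, this and \eqref{moments}, \eqref{r} give
\begin{gather*}
|\zeta_j|+\delta^{-1}|\dot\zeta_j|\le CLv_j^2r_j,\qquad
|\Re\zeta_j|+\delta^{-1}|\Re\dot\zeta_j|\le CLv_j^2r_j^2,\\
|\dot\vf_j|+|\dot\Gamma_j|\le C\delta Lv_j^2 .
\end{gather*}
Telescoping twice,
$$
\vf-\Gamma=\sum_j\zeta_j\prod_{k\ne j}\Gamma_k+\sum_{i<j}\zeta_i\zeta_j\prod_{k<i}\vf_k\prod_{k>i,\,k\ne j}\Gamma_k .
$$
Differentiate this identity and take the real part. Every resulting product contains an undifferentiated factor $\vf_k$ or $\Gamma_k$ for all but at most three indices $k$. By \eqref{decay} these factors together are at most $e^{-cs^2}$ in modulus. The $\Gamma_k$ are real, so the first sum involves only $\Re\zeta_j$ and $\Re\dot\zeta_j$. In the second sum we use $(\sum v_j^2r_j)^2\le r^2$. The result is
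$$
|\Re(\dot\vf-\dot\Gamma)|\le C\delta r^2(L+L^3)e^{-cs^2},\qquad 0\le s\le s_0 .
$$
Integrating against $du\,ds/s^2$ and adding the high frequencies, we obtain
\begin{equation}
\label{large}
|\mathcal E_1(\theta)-\mathcal E_0(\theta)|\le C\delta r^2+C\kappa^2/\theta^2,\qquad\theta\ge\delta^{-1/4}\kappa .
\end{equation}

Finally, integrate \eqref{small} over $\theta\le\delta^{-1/4}\kappa$ and \eqref{large} over the remaining angles. By \eqref{r} this gives the second inequality in \eqref{two}. Theorem \ref{khin} is proved.

\section{The defect controls $A$ and its derivatives}
\label{rigid}

If $d(\theta)$ is small, then $g(z)$ is close to $\sign X$. We need a quantitative form of this. Put
$$
\eps^2=\eps(\theta)^2=d(\theta)+r^2+\min(1,\kappa/\theta)^2,\qquad\text{so that}\quad \int\eps^2\,d\theta\le4\eta .
$$

\begin{lemma}
\label{levels}
For every $\theta$,
$$
\sum_i\Big(\Ez[g(z)\xi_i]-\sqrt{\frac2\pi}\,\frac{w_iv_i}S\Big)^2+\sum_{i<j}\big(\Ez[g(z)\xi_i\xi_j]\big)^2\le C\eps^2 .
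$$
\end{lemma}

\begin{proof}
The left side is bounded, by Bessel's inequality. So we may assume $\kappa/\theta\le\frac1{20}$. Then $\kappa/\theta\le\eps$, and the partition \eqref{blocks} is available. We test against
$$
W=\sum_iy_i\xi_i+\sum_{i<j}y_{ij}\xi_i\xi_j,\qquad \sum y_i^2+\sum y_{ij}^2\le1,
$$
and must show that
\begin{equation}
\label{test}
\Ez[g(z)W]=\sqrt{2/\pi}\;S^{-1}\sum_iy_iw_iv_i+O(\eps).
\end{equation}
Each monomial misses at least one of $J_1,J_2,J_3$. Splitting $W$ into three parts, we may assume that $W$ contains no variable from a certain $J_k$. Note that $\Ez W^2\le C$.

Write $X=X'+X''$ with $X''=\sum_{i\in J_k}v_i\xi_i$. Then $X''$ is independent of $(X',W)$. Let $G',G''$ be independent centered Gaussian variables with the variances of $X',X''$. The terms of $X''$ are bounded by $C\kappa/\theta$, and its variance lies in $[\frac1{16},2]$. By the Berry--Esseen theorem, the distribution functions of $X''$ and $G''$ differ by at most $C\kappa/\theta\le C\eps$.

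Since $|g|\le1$, we have $|X|\,|g(z)-\sign X|=|X|-g(z)X$. Therefore
$$
|g(z)-\sign X|\,|W|\le\frac{|X|-g(z)X}{\eps}+2|W|\,\mathbf 1_{|X|\le\eps|W|}.
$$
Given $(X',W)$, the last event has probability at most $C\eps(|W|+1)$. So the right side has expectation $O(\eps)$. Using the Berry--Esseen bound once more, we get
$$
\Ez[g(z)W]=\Ez[\Psi(X')W]+O(\eps),\qquad \Psi(y):=\Ez\sign(y+G'').
$$
The first five derivatives of $\Psi$ are bounded by $C$. Replacing the terms of $X'$ by Gaussian ones, one at a time, changes the expectations of $\Psi'$ and $\Psi''$ by at most $C\sum v_i^2r_i\le Cr$. Hence
$$
\Ez\Psi'(X')=\Ez\Psi'(G')+O(r)=\sqrt{2/\pi}\;S^{-1}+O(r),\qquad \Ez\Psi''(X')=O(r),
$$
the latter because $\Psi''$ is odd.

Let $\xi_i^*$ be uniformly distributed between the two values of $\xi_i$. For any smooth $\Phi$ we have $\Ez[\xi_i\Phi(v_i\xi_i)]=w_iv_i\Ez\Phi'(v_i\xi_i^*)$, and $|v_i(\xi_i^*-\xi_i)|\le C|v_i|/\theta$. Applying this identity in one and in two variables outside $J_k$, we find
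\begin{align*}
\Ez[\Psi(X')\xi_i]&=w_iv_i\big(\sqrt{2/\pi}\;S^{-1}+O(r+r_i)\big),\\
\Ez[\Psi(X')\xi_i\xi_j]&=v_iv_j\,O(r+r_i+r_j).
\end{align*}
The $\ell^2$ norm of all these errors is $O(r)$, and \eqref{test} follows.
\end{proof}

Now normalize the field $A$ and put
$$
a=A/C_G,\qquad b=a-v,\qquad H_{ij}=D_ja_i,\qquad Q=\eta+\tau_0^2 .
$$
The function $a_i$ does not depend on $x_i$. The matrix $H$ is symmetric with zero diagonal. We denote its $j$-th column by $H_j$.

\begin{lemma}
\label{hess}
We have $|a|\le C$ and
\begin{gather}
|b|^2\le CQ,\qquad \sum_i|v_i|a_i^2\le CQ,\label{b}\\
\sum_j(v_j^2+a_j^2)|H_j|^2\le CQ,\label{H2}\\
|Hy|\le CQ\qquad\text{whenever } |y_j|\le v_j^2+a_j^2\text{ for all } j.\label{H1}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{kernel} and Lemma \ref{levels},
$$
\Big|a-\Big(\frac2\pi\int\frac{d\theta}S\Big)v\Big|\le C\int\eps\,d\theta\le C\sqrt\eta .
$$
Since $|S^{-1}-1|\le C|\tau_0|$, we get $|b|^2\le CQ$, and in particular $|a|\le C$. From $a_i^2\le2v_i^2+2b_i^2$ we get $\sum|v_i|a_i^2\le2\kappa+2|b|^2$. This proves \eqref{b}.

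Write $H=\int H^\theta\,d\theta$ according to \eqref{kernel}. The Hilbert--Schmidt norm and the columns of $H^\theta$ satisfy
$$
\|H^\theta\|_{HS}\le C\eps/\theta,\qquad |H_j^\theta|\le C\theta^{-1}\Ez|\xi_j|\le C .
$$
The first bound comes from Lemma \ref{levels}. The second is Bessel's inequality in the variables other than $z_j$. In particular $|H_j|\le C$. Because $a_j^2\le2v_j^2+2b_j^2$ and $|b|^2\le CQ$, it is now enough to prove \eqref{H2} and \eqref{H1} with $v_j^2$ in place of $v_j^2+a_j^2$.

Use the column bound when $|v_j|>\theta$, and the Hilbert--Schmidt bound when $|v_j|\le\theta$. We have
$$
\sum_{|v_j|>\theta}v_j^2\le r^2,\qquad \sum_{|v_j|\le\theta}v_j^4\le\theta^2r^2 .
$$
Hence, for $|y_j|\le v_j^2$,
$$
\sum_jv_j^2|H_j^\theta|^2\le Cr^2+\theta^2\|H^\theta\|_{HS}^2\le C\eps^2,\qquad
|H^\theta y|\le Cr^2+\theta r\|H^\theta\|_{HS}\le C\eps^2 .
$$
It remains to integrate in $\theta$, using $|H_j|^2\le\frac\pi2\int|H_j^\theta|^2\,d\theta$.
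\end{proof}

It is important that \eqref{H1} has $Q$ and not $\sqrt Q$ on the right. This will let the term $-c\eta$ in \eqref{first} absorb our errors.

\section{Correction from $\Curl$ space}
\label{curl}

We now build two divergence-free fields whose components along $v$ imitate $\tau_\psi(v)$ and $\tau_\psi(v)^2$.

\begin{lemma}
\label{fields}
For every admissible $\psi$ there are $Y,\widetilde Y\in\Curl$ such that, for all $x$ and all unit vectors $v$, with $\tau=\tau_\psi(x,v)$,
$$
\big|\langle v,Y\rangle-\tau\big|\le C|\tau|\sqrt Q+C\delta Q,\qquad
\big|\langle v,\widetilde Y\rangle-\tau^2\big|\le C\delta(\tau^2+Q).
$$
\end{lemma}

\begin{proof}
Put $U_j=\psi_j(a_j)$ and $Z_j=\chi_j\psi_j'(a_j)$. Then $U_j$ does not depend on $x_j$, $|U_j|\le3\delta a_j^2$, and $Z\in\Curl$ by \eqref{kinds}. For $F=a$ and for $F=Z$ define
$$
h_i^F=\sum_jD_j^*(F_iU_j-U_iF_j).
$$
Again by \eqref{kinds}, $h^F\in\Curl$. We claim that
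\begin{equation}
\label{wedge}
\langle v,h^F\rangle=\langle v,F\rangle\,\tau_\psi(a)+O(\delta Q).
\end{equation}

From \eqref{adj} and the rule $\bE_j(f_1f_2)=\bE_jf_1\,\bE_jf_2+D_jf_1\,D_jf_2$ we get
$$
D_j^*(F_iU_j)=\chi_jU_jF_i-\chi_j^2U_jD_jF_i,\qquad
D_j^*(U_iF_j)=U_iD_j^*F_j+N_jD_jU_i .
$$
Here $N_j=-\chi_j^2a_j$ if $F=a$, and $N_j=Z_j$ if $F=Z$. In both cases $|N_j|\le C|a_j|$. Thus
\begin{equation}
\label{three}
\langle v,F\rangle\tau_\psi(a)-\langle v,h^F\rangle
=\langle v,U\rangle\nabla^*F+\sum_{i,j}v_iN_jD_jU_i+\sum_{i,j}v_i\chi_j^2U_jD_jF_i .
\end{equation}

\emph{First term.} We have $\nabla^*a=(g-\bE g)/C_G$ and $\nabla^*Z=0$. So this term is $O(\delta Q)$ by \eqref{b}.

\emph{Second term.} Flipping $x_j$ changes $a_i$ by at most $3|H_{ij}|$, and $\psi_i'$ is $6\delta$-Lipschitz. Hence $D_jU_i=\psi_i'(a_i)H_{ij}+O(\delta H_{ij}^2)$. Put $y_i=v_i\psi_i'(a_i)$, so that $|y_i|\le3\delta(v_i^2+a_i^2)$. The second term equals
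$$
\langle N,Hy\rangle+O\Big(\delta\sum_{i,j}(v_i^2+a_j^2)H_{ij}^2\Big),
$$
which is $O(\delta Q)$ by \eqref{H1}, \eqref{H2} and the symmetry of $H$.

\emph{Third term.} There are numbers $k_i=O(1)$, the same for all $j$, such that at the point $x$
\begin{equation}
\label{DF}
D_jF_i=k_iH_{ij}+O\big(|H_{ij}|\,\mathbf 1_{|a_i|\le3|H_{ij}|}\big)+O(\mathbf 1_{i=j}).
\end{equation}
For $F=a$ take $k_i=1$. For $F=Z$ take $k_i=2\chi_i\gamma_i^\pm$, according to the sign of $a_i(x)$. This works because $\psi_i'$ is linear on each half-line, and flipping $x_j$ cannot change the sign of $a_i$ when $|a_i|>3|H_{ij}|$.

The first part of \eqref{DF} contributes $O(\delta Q)$ by \eqref{H1}, applied to a multiple of the vector $(\chi_j^2U_j)_j$. The last part contributes $O(\delta Q)$ by \eqref{b}. Where the middle part is nonzero we have $|v_i|\le3|H_{ij}|+|b_i|$. So its contribution is at most
$$
C\delta\sum_ja_j^2\big(|H_j|^2+|b|\,|H_j|\big)\le C\delta\sum_ja_j^2\big(|H_j|^2+|b|^2\big)\le C\delta Q .
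$$
This proves \eqref{wedge}.

Next, Taylor's formula and the identity $y\psi_j'(y)=2\psi_j(y)$ give
$$
\psi_j(v_j)=v_j\psi_j'(a_j)-\psi_j(a_j)+O(\delta b_j^2).
$$
Multiply by $\chi_j$ and sum over $j$. Together with $|\psi_j(a_j)-\psi_j(v_j)|\le C\delta|b_j|(|a_j|+|v_j|)$ this yields
\begin{equation}
\label{taylor}
\langle v,Z\rangle=\tau+\tau_\psi(a)+O(\delta|b|^2),\qquad \tau_\psi(a)=\tau+O(\delta|b|).
\end{equation}
Set $Y=Z-h^a$ and $\widetilde Y=\frac12h^Z$. Since $\langle v,a\rangle=1+\langle v,b\rangle$, relations \eqref{wedge}, \eqref{taylor} and \eqref{b} give
\begin{align*}
\langle v,Y\rangle&=\tau-\langle v,b\rangle\tau_\psi(a)+O(\delta Q)=\tau+O\big(|\tau|\sqrt Q+\delta Q\big),\\
\langle v,\widetilde Y\rangle&=\big(\tau+O(\delta|b|)\big)\big(\tau+O(\delta|b|)\big)+O(\delta Q)=\tau^2+O\big(\delta(\tau^2+Q)\big).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{field}]
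Apply Lemma \ref{fields} twice. The family $(\beta_iy^2)_i$ is admissible and corresponds to $\tau_0$. Let $Y_0,\widetilde Y_0$ be its fields. Let $Y_1,\widetilde Y_1$ be the fields of the given family $\psi$, and put $\tau_1=\tau_\psi(x,v)$. With $K>0$ to be chosen, let
$$
h=(V-A)-C_G\la Y_0+\tfrac12C_GY_1-K(\widetilde Y_0+\widetilde Y_1)\in\Curl .
$$
Put $\omega^2=\tau_0^2+\tau_1^2$, so that $Q\le\eta+\omega^2$. By \eqref{first} and Lemma \ref{fields},
$$
\langle v,A+h\rangle\le C_G\Big(1+\frac{\tau_1}2\Big)-c\eta-K\omega^2+C\omega\sqrt{\eta+\omega^2}+C(1+K)\delta(\eta+\omega^2).
$$
We have $C\omega\sqrt{\eta+\omega^2}\le\frac c2\eta+C'\omega^2$ with an absolute constant $C'$. Take $K=C'+2$. Then take $\delta$ so small that Theorem \ref{khin} holds and $C(1+K)\delta\le\min(c/2,1)$. We obtain
$$
\langle v,A+h\rangle\le C_G\Big(1+\frac{\tau_1}2\Big)-\omega^2
\le C_G\Big(1+\frac{\tau_1}2-\frac{\tau_1^2}2\Big)\le C_G\sqrt{1+\tau_1}.\qedhere
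$$
\end{proof}

The inequalities of Theorems \ref{main} and \ref{general} are proved.

\section{Discussion}
\label{discu}

\subsection{The constant is sharp}
We use the same kind of test functions as \cite{ILHV}. Let $\Phi(y)=\tanh(ky)$, $\Sigma_n=n^{-1/2}\sum_{i\le n}\chi_i$ and $f_n=\Phi(\Sigma_n)$. Then $0\le D_if_n=n^{-1/2}\Phi'(\Sigma_n)+O_k(n^{-1})$, and so
$$
|\nabla f_n|_\psi^2=\Phi'(\Sigma_n)^2\Big(1+\frac1n\sum_{i\le n}\gamma_i^+\chi_i\Big)+O_k(n^{-1/2}).
$$
By the law of large numbers and the central limit theorem,
$$
\frac{\bE|f_n-\bE f_n|}{\bE|\nabla f_n|_\psi}\longrightarrow\frac{\Ez|\Phi(G)|}{\Ez\Phi'(G)} .
$$
The right side tends to $\sqrt{\pi/2}$ as $k\to\infty$. This completes the proofs of Theorems \ref{main} and \ref{general}.

\subsection{$\Curl$ space is needed for every nonzero bias}
We prove Proposition \ref{limits}(a). By symmetry assume $p<1/2$, and put $\alpha=\sqrt{p/(1-p)}<1$. Let $n$ be even, and take
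$$
x=(-1,\dots,-1),\qquad v_i=(-1)^in^{-1/2},\qquad g(z)=\sign\langle v,z\rangle .
$$
All $w_i$ equal $w=(1+\rho\alpha^2)/(1+\rho)<1$. Since $\sum v_i=0$, we have $g(z)=\sign X$ for every $\theta$. By \eqref{kernel}, the central limit theorem and dominated convergence,
$$
C_{dual}(p)\ge\lim_{n\to\infty}\int\frac{\Ez|X|}{w}\,d\theta
=\sqrt{\frac2\pi}\int\frac{d\theta}{\sqrt w}
=\sqrt{\frac2\pi}\;\frac{2\arctan\alpha}{\alpha}>\sqrt{\frac\pi2}.
$$
Thus near $p=1/2$ the difference $C_{dual}(p)-C_G$ is at least $c|2p-1|$, while $C_1(p)-C_G=0$.

\subsection{Large bias}
We prove Proposition \ref{limits}(b). Let $f$ be the indicator of the point $(-1,\dots,-1)$. Then $|\nabla f|$ equals $\sqrt{np(1-p)}$ at this point, $\sqrt{p(1-p)}$ at its neighbors, and $0$ elsewhere. So
$$
\frac{\bE|f-\bE f|}{\bE|\nabla f|}=\frac{2\big(1-(1-p)^n\big)}{\sqrt{np(1-p)}+np\sqrt{p/(1-p)}} .
$$
For $p\le10^{-4}$ and $n=\lceil1.25/p\rceil$, the numerator is at least $2(1-e^{-1.25})>1.426$, and the denominator is less than $1.131$. The ratio exceeds $1.26$.

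\subsection{What is left open}
The set of $p$ with $C_1(p)=\sqrt{\pi/2}$ contains a neighborhood of $1/2$ and misses neighborhoods of $0$ and $1$. We have not determined this set. Our proof is effective, but we have not computed $\delta$, and the value it yields would be very small. We also do not know whether the inequality with the Efron--Stein gradient holds with constant $\sqrt{\pi/2}$ for all product measures.

\begin{thebibliography}{ILHV}

\bibitem[BELP]{BELP} L. Ben Efraim, F. Lust-Piquard, \emph{Poincar\'e type inequalities on the discrete cube and in the CAR algebra}, Probab. Theory Related Fields \textbf{141} (2008), 569--602.

\bibitem[E]{E} A. Eskenazis, \emph{Some geometric applications of the discrete heat flow}, arXiv:2310.01868.

\bibitem[G]{G} M. Gordin, \emph{Vector-valued concentration inequalities on the biased discrete cube}, arXiv:2410.09607.

\bibitem[HW]{HW} B.-X. Han, Y.-H. Wang, \emph{Fourier positivity and sharp Poincar\'e inequalities on graphs}, arXiv:2611.09620.

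\bibitem[IHV]{IHV} P. Ivanisvili, R. van Handel, A. Volberg, \emph{Rademacher type and Enflo type coincide}, Ann. of Math. \textbf{192} (2020), 665--678.

\bibitem[ILHV]{ILHV} P. Ivanisvili, D. Li, R. van Handel, A. Volberg, \emph{Improving constant in end-point Poincar\'e inequality on Hamming cube}, arXiv:1811.05584.

\bibitem[IS]{IS} P. Ivanisvili, Y. Stone, \emph{Sharpening the gap between $L^1$ and $L^2$ norms}, preprint, 2024.

\bibitem[Pi]{Pi} G. Pisier, \emph{Probabilistic methods in the geometry of Banach spaces}, Lecture Notes in Math. \textbf{1206}, Springer, 1986, 167--241.

\bibitem[T]{T} M. Talagrand, \emph{Isoperimetry, logarithmic Sobolev inequalities on the discrete cube, and Margulis' graph connectivity theorem}, Geom. Funct. Anal. \textbf{3} (1993), 295--314.

\bibitem[VV]{VV} \emph{Dimension-free vector-valued $L_1$-Poincar\'e inequalities via the semigroup method}, arXiv:2612.30314.

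\end{thebibliography}

\end{document}
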